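\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{construction}[theo]{Construction}
\numberwithin{equation}{section}

\def\CP{\mathbb{CP}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\ol{\overline}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\ee{\mathbf{e}}
\def\FS{\mathrm{Lag_{vc}}}
\def\db#1{\mathbf{D}^b({#1})}
\def\rmod{\mbox{\rm mod--}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Mirror symmetry for Del Pezzo surfaces]
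{Mirror symmetry for Del Pezzo surfaces:\\
A proof by one triangle count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Auroux, Katzarkov and Orlov that
every Del Pezzo blowup of $\CP^2$ is homologically mirror to an elliptic
Lefschetz fibration with a suitable complexified symplectic form. Both
derived categories are described by the endomorphism algebra of a sum of
line bundles and skyscraper sheaves on an elliptic curve. On the symplectic
side only one family of triangles is counted, and associativity determines
all the other products. The same argument covers simple degenerations and
noncommutative deformations, and identifies the mirror map with a period map.
\end{abstract}

\maketitle

\section{Introduction}

Homological mirror symmetry \cite{Ko}, in its version for Fano varieties,
pairs such a variety $X$ with a Landau-Ginzburg model $W:M\to\C$. When $W$
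is a symplectic Lefschetz fibration, its vanishing cycles form a directed
$A_\infty$-category $\FS(W)$ \cite{Se1}, and one expects an equivalence
$\db{\coh(X)}\cong\db{\FS(W)}$. The first surfaces for which this was
checked were toric \cite{Se2,AKO2,Ue}. Auroux, Katzarkov and Orlov
\cite{AKO} then treated all Del Pezzo blowups of the plane, using the
following mirrors.

\begin{construction}\label{constr:mirror}
The function $W_0=x+y+1/xy$ on $(\C^*)^2$ extends to an elliptic fibration
$\ol{W_0}:\ol M\to\CP^1$ on a rational surface. It has three nodal fibers,
and its fiber at infinity is a cycle of nine rational curves. Deform it to
a fibration $\ol{W_k}$ in which $k$ of the nine nodes at infinity have moved
into distinct finite fibers. Removing the fiber at infinity leaves a proper
Lefschetz fibration $W_k:M_k\to\C$ with $k+3$ critical points.
\end{construction}

The aim of this paper is to give a simpler proof of their main result.

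\begin{theo}[{\cite[Theorem 1.4]{AKO}}]\label{th:main1}
Let $X_K$ be a Del Pezzo surface which is the blowup of $\CP^2$ at a set $K$
of $k$ points. Then $M_k$ carries a complexified symplectic form $B+i\omega$
such that $\db{\coh(X_K)}\cong\db{\FS(W_k)}$.
\end{theo}

The proof also yields the two companion theorems of \cite{AKO}. By a
\emph{simple degeneration} we mean a surface obtained from a Del Pezzo blowup
of $\CP^2$ at $k-1\le7$ points by blowing up a point on one of the
exceptional curves.

\begin{theo}[{\cite[Theorem 1.5]{AKO}}]\label{th:main2}
The conclusion of Theorem \ref{th:main1} holds for every simple degeneration.
\end{theo}

As in \cite{AKO}, a \emph{noncommutative deformation} $X_{K,\mu}$ is specified
by a smooth elliptic curve, two line bundles of degree $3$ on it, and $k$
distinct points of it; see \S\ref{ss:noncomm}.

\begin{theo}[{\cite[Theorem 1.6]{AKO}}]\label{th:main3}
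For every $X_{K,\mu}$ there is a complexified symplectic form on $M_k$ such
that $\db{\coh(X_{K,\mu})}\cong\db{\FS(W_k)}$. In the other direction, every
complexified symplectic form whose class avoids a certain countable union of
affine hyperplanes in $H^2(M_k,\C)$ gives such an equivalence for some
$X_{K,\mu}$.
\end{theo}

The proof in \cite{AKO} uses an exceptional collection containing the twisted
tangent bundle of the plane. It computes the structure constants of the Floer
product as infinite series, converts them into theta functions, and recovers
the blown up points from the geometry of a determinantal cubic. We use
line bundles instead, and restrict them to a smooth anticanonical curve $E$.
The corresponding vanishing cycles are sections and fibers of a circle
fibration on the torus. Multiplication with a variable fiber turns a morphism
between two sections into a holomorphic function. By associativity, the Floer
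product becomes the pointwise product of these functions, so its structure
constants never have to be computed.

The geometric preliminaries become shorter as well. The classes of the
vanishing cycles follow from the trace of a symmetry of order three
(Lemma \ref{l:classes}), and an explicit change of the symplectic form moves
each vanishing cycle to any desired position (Proposition \ref{prop:realize}).

Several of the ideas used here are due to others. The description of an
exceptional collection through an anticanonical divisor appears in
\cite{BP,Se4,OU}. The closest argument is that of Hacking and Keating
\cite{HK}, extended to orbifolds by Simeonov \cite{Si}. They restrict line
bundles to a \emph{nodal} anticanonical curve and quote mirror symmetry for
that curve \cite{LP}; their mirrors are exact, and correspond to one complex
structure in each deformation class. The analogous input for a smooth curve
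would be the theorem of Polishchuk and Zaslow \cite{PZ}, which matches triangle
counts with the addition formula for theta functions.
Proposition \ref{prop:torus} below is a special case of that theorem, but we
prove it directly, without the addition formula. Testing against a variable
fiber is the idea of Fukaya's family Floer homology \cite{Fu}; see also
\cite[\S2]{GS}. The link between associativity and theta identities was
pointed out by Kontsevich \cite{Ko}.

From \cite{AKO} we take only definitions. Apart from textbook facts, we use
the basic invariance properties of $\FS$ listed in \S\ref{ss:def}, and
classical theorems of Beilinson, Bondal, Orlov, Demazure and Mumford, which
are stated in \S\ref{s:coh}.

In \S\ref{s:coh} we express the derived categories of the surfaces in terms
of sheaves on an elliptic curve. In \S\ref{s:mirrors} we find the vanishing
cycles of $W_k$ and construct the symplectic forms. The triangle count is
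carried out in \S\ref{s:lagvc}. In \S\ref{s:proof} we obtain the mirror map
and the three theorems.

\section{Coherent sheaves on blowups of $\CP^2$}\label{s:coh}

All the categories in this paper will be compared with algebras of the
following kind. The ground field is $\C$, and $\rmod A$ denotes the category
of finite-dimensional right $A$-modules.

\begin{defi}
An \emph{elliptic collection} of type $(\delta_0,\dots,\delta_m)$ is a sequence
$$G=(\cN_0,\dots,\cN_m,\cO_{p_1},\dots,\cO_{p_r})$$
of sheaves on a smooth projective curve $E$ of genus one, where the $\cN_i$
are line bundles of degrees $\delta_0<\dots<\delta_m$ and the $p_j$ are
distinct points. We write $A(G)$ for the endomorphism algebra of their
direct sum.
\end{defi}

Each term of $G$ has only scalar endomorphisms and has no nonzero map to an
earlier term. Tensoring $G$ by a line bundle does not change $A(G)$.

\subsection{Blowups along an anticanonical curve}

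We use three standard facts about exceptional collections.
\begin{itemize}
\item The collection $(\cO(-1),\cO,\cO(1))$ on $\CP^2$ is full and
exceptional \cite{Be}.
\item Let $\pi:X\to Y$ be the blowup of a smooth projective surface at distinct
points, with exceptional curves $l_1,\dots,l_r$. If $(N_0,\dots,N_m)$ is a
full exceptional collection of vector bundles on $Y$, then
\begin{equation}\label{eq:orlov}
(\pi^*N_0,\dots,\pi^*N_m,\cO_{l_1},\dots,\cO_{l_r})
\end{equation}
is a full exceptional collection on $X$ \cite{Or}.
\item Suppose that the bounded derived category of a smooth projective variety
or of a finite-dimensional algebra has a full exceptional collection which
is strong, i.e.\ has morphisms only in degree $0$. Then it is equivalent to
$\db{\rmod A}$, where $A$ is the endomorphism algebra of the sum of the
collection \cite{Bo}.
\end{itemize}

\begin{prop}\label{prop:restrict}
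Let $E$ be a smooth connected anticanonical curve in a smooth projective
surface $Y$. Let $(N_0,\dots,N_m)$ be a full exceptional collection of line
bundles on $Y$ whose degrees on $E$ increase strictly. If $X$ is the blowup
of $Y$ at distinct points $p_1,\dots,p_r$ of $E$, then
$\db{\coh(X)}\cong\db{\rmod A(G)}$ for
$G=(N_0|_E,\dots,N_m|_E,\cO_{p_1},\dots,\cO_{p_r})$.
\end{prop}

\begin{proof}
Let $i<j$ and $N=N_j\otimes N_i^{-1}$. By Serre duality $H^q(Y,N(-E))$ is dual
to $\Ext^{2-q}(N_j,N_i)$, which is zero. Therefore
$$\Ext^*_X(\pi^*N_i,\pi^*N_j)=H^*(Y,N)=H^*(E,N|_E).$$
This lies in degree $0$ because $N|_E$ has positive degree. Since
$\mathbf{R}\pi_*\cO_{l_j}=\cO_{p_j}$, we also have
$\Ext^*_X(\pi^*N_i,\cO_{l_j})=\Hom_E(N_i|_E,\cO_{p_j})$ for all $i,j$.
The sheaves $\cO_{l_j}$ have disjoint supports. These identifications come
from adjunction and restriction, so they respect composition. Thus
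(\ref{eq:orlov}) is strong, with algebra $A(G)$.
\end{proof}

\subsection{Del Pezzo surfaces and their simple degenerations}

Let $X$ be obtained from $\CP^2$ by at most eight successive blowups, none
centered on a $-2$-curve. Demazure proved that $|-K_X|$ then contains a smooth
connected curve \cite[III, Th\'eor\`eme 1]{De}. This applies to the surfaces
of Theorems \ref{th:main1} and \ref{th:main2}, since for them each blowup
is performed on a Del Pezzo surface. The curve has intersection number $1$
with every $-1$-curve. Hence each blowdown maps it isomorphically onto an
anticanonical curve through the center of the blowup.

\begin{cor}\label{cor:delpezzo}
For $X$ as in Theorem \ref{th:main1}, respectively Theorem \ref{th:main2},
we have $\db{\coh(X)}\cong\db{\rmod A(G)}$ for an elliptic collection $G$ with
$k+3$ terms, of type $(-3,0,3)$, respectively $(-3,0,2,3)$.
\end{cor}

\begin{proof}
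In the first case apply Proposition \ref{prop:restrict} to $Y=\CP^2$ and
$(\cO(-1),\cO,\cO(1))$.

In the second case let $Y$ be the blowup of $\CP^2$ at the point which is
blown up twice, so that $X$ is the blowup of $Y$ at $k-1$ distinct points.
Let $l\subset Y$ be the exceptional curve and $h$ the pullback of a line.
The collection $(\cO(-h),\cO,\cO(h),\cO_l)$ is full and exceptional. Mutating
its last pair by means of $0\to\cO(h-l)\to\cO(h)\to\cO_l\to0$ gives
$(\cO(-h),\cO,\cO(h-l),\cO(h))$. The anticanonical degrees are $-3,0,2,3$, and
Proposition \ref{prop:restrict} applies.
\end{proof}

\subsection{Noncommutative deformations}\label{ss:noncomm}

This subsection is needed only for Theorem \ref{th:main3}. We recall the
definition in \cite[\S2.3]{AKO}, which is based on \cite{ATV,BP}.
Let $\cL_1,\cL_2$ be line bundles of degree $3$ on a smooth elliptic curve
$E$, and let $K=\{p_1,\dots,p_k\}\subset E$. Put $U=H^0(\cL_1)^*$ and
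$V=H^0(\cL_2)^*$, and define $W$ by the exact sequence
\begin{equation}\label{eq:W}
0\to W^*\to U^*\otimes V^*\to H^0(\cL_1\otimes\cL_2)\to0.
\end{equation}
Surjectivity is a case of Mumford's theorem \cite[Theorem 6]{Mu}: on an
elliptic curve, $H^0(\cL)\otimes H^0(\cL')\to H^0(\cL\otimes\cL')$ is onto if
$\deg\cL\ge3$ and $\deg\cL'\ge2$. Dualizing the inclusion in (\ref{eq:W}) gives
$\mu:V\otimes U\to W$. Let $u_j\in U$ and $v_j\in V$ be the evaluations at
$p_j$, taken with respect to trivializations of the fibers. Then
\begin{equation}\label{eq:ker}
\ker\mu(v_j,\cdot)=\C u_j.
\end{equation}
Indeed, $\mu(v_j,u)=0$ means that $u\otimes v_j$ descends to a functional on
$H^0(\cL_1\otimes\cL_2)$, as $u_j\otimes v_j$ does. Such a functional kills
$H^0(\cL_1)\cdot H^0(\cL_2(-p_j))$, which is $H^0(\cL_1\otimes\cL_2(-p_j))$ by
Mumford's theorem. It is therefore a multiple of evaluation at $p_j$.

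Consider the directed category with objects $F_0,F_1,F_2,Q_1,\dots,Q_k$, no
morphisms between different $Q_j$, and
\begin{align*}
\Hom(F_0,F_1)&=U,& \Hom(F_1,F_2)&=V,& \Hom(F_0,F_2)&=W,\\
\Hom(F_2,Q_j)&=\C,& \Hom(F_1,Q_j)&=V/\C v_j,& \Hom(F_0,Q_j)&=W/\mu(v_j,U).
\end{align*}
Its compositions are induced by $\mu$ and the quotient maps. If $B_{K,\mu}$ is
its algebra, then $\db{\coh(X_{K,\mu})}$ means $\db{\rmod B_{K,\mu}}$.

\begin{prop}\label{prop:noncomm}
We have $\db{\coh(X_{K,\mu})}\cong\db{\rmod A(G)}$, where
$G=(\cL_2^{-1},\cO_E,\cL_1,\cO_{p_1},\dots,\cO_{p_k})$.
\end{prop}

\begin{proof}
Let $P_0,P_1,P_2,Q_1,\dots,Q_k$ be the projective $A(G)$-modules corresponding
to the terms of $G$. Form the complexes
$$F_2=P_0,\qquad F_1=[V^*\otimes P_0\to P_1],\qquad
F_0=[W^*\otimes P_0\to U^*\otimes P_1\to P_2],$$
each starting in degree $0$. Together with the $Q_j$ they generate
$\db{\rmod A(G)}$. By (\ref{eq:W}), $F_j$ is quasi-isomorphic to the simple
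quotient of $P_{2-j}$, placed in degree $2-j$. Hence $\Hom^*(F_i,F_j)$ lies in
degree $0$ and is dual to the multiplicity space of $P_{2-j}$ in $F_i$.
This gives $0$ for $i>j$, scalars for $i=j$, and the spaces $U,V,W$ for $i<j$.
Their elements act on the complexes by contraction, so they compose by $\mu$.

There are no morphisms from $Q_j$ to the $F_i$ or to the other $Q$'s. For
$i=2,1,0$ the complexes computing $\Hom^*(F_i,Q_j)$ are, up to signs,
$$\C,\qquad [\C\xrightarrow{\ v_j\ }V],\qquad
[\C\xrightarrow{\ u_j\ }U\xrightarrow{\ \mu(v_j,\cdot)\ }W],$$
each ending in degree $0$. By (\ref{eq:ker}) they have cohomology only in
degree $0$. Every class factors through the generator of $\Hom(F_2,Q_j)$, so
the remaining compositions are also induced by $\mu$. Thus
$(F_0,F_1,F_2,Q_1,\dots,Q_k)$ is a full strong exceptional collection with
algebra $B_{K,\mu}$.
\end{proof}

\section{The mirror fibrations}\label{s:mirrors}

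\subsection{The classes of the vanishing cycles}

We take $\Sigma=W_k^{-1}(0)$ as reference fiber. A \emph{system of arcs}
consists of embedded arcs $\gamma_0,\dots,\gamma_{k+2}$ from $0$ to the critical
values $\lambda_0,\dots,\lambda_{k+2}$, meeting only at $0$ and ordered clockwise
there. It determines vanishing cycles $L_0,\dots,L_{k+2}\subset\Sigma$ up to
isotopy.

A positive Dehn twist along a curve of class $v$ acts on $H_1(\Sigma,\Z)$ by
$T_v(w)=w+(v\cdot w)v$. A Hurwitz move on two consecutive arcs replaces the
classes $(v,w)$ of their vanishing cycles by $(T_vw,v)$.

\begin{lemma}\label{l:classes}
There is a basis $a,b$ of $H_1(\Sigma,\Z)$ with $a\cdot b=1$, and a system of
arcs, for which the suitably oriented vanishing cycles have classes
\begin{equation}\label{eq:sys1}
b-3a,\quad b,\quad b+3a,\quad a,\ \dots,\ a.
\end{equation}
If $k\ge1$, another system of arcs gives
\begin{equation}\label{eq:sys2}
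b-3a,\quad b,\quad b+2a,\quad b+3a,\quad a,\ \dots,\ a.
\end{equation}
\end{lemma}

\begin{proof}
We begin with $\ol{W_0}$. Its finite critical values are $3,3\zeta,3\zeta^2$,
where $\zeta=e^{-2\pi i/3}$. Join them to $0$ by segments, and join $0$ to
$\infty$ by the ray $e^{i\pi/3}\R_+$. The fiber at infinity is a cycle of
rational curves, so its nine vanishing cycles are parallel and have a common
primitive class $a$.

The map $(x,y)\mapsto(\zeta x,\zeta y)$ multiplies $W_0$ by $\zeta$. It extends
to the finite fibers of $\ol{W_0}$, which are the plane cubics
$X^2Y+XY^2+Z^3=\lambda XYZ$. It therefore acts on $H_1(\Sigma,\Z)$ by some
$R\in SL_2(\Z)$ with $R^3=1$, and the three finite vanishing cycles have
classes $v,Rv,R^2v$. The total monodromy over $\CP^1$ is trivial, so
$$T_a^{-9}=T_v\,T_{Rv}\,T_{R^2v}=(T_vR)^3.$$
In particular $T_vR$ commutes with $T_a^9$, and so has the form $\pm T_a^n$.
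Taking cubes gives $T_vR=T_a^{-3}$. Thus
$$R^{-1}=T_a^3\,T_v,\qquad \tr R^{-1}=2-3(a\cdot v)^2.$$
Since $R$ has finite order, $|a\cdot v|\le1$. If $a\cdot v$ were $0$, then
$R^{-1}$ would be a positive power of $T_a$, which has infinite order. So we
can orient $b:=v$ so that $a\cdot b=1$. Then $R^2b=R^{-1}b=b+3a$. The trace is
$-1$, so $1+R+R^2=0$ and $Rb=-2b-3a$.

Now deform $\ol{W_0}$ slightly to $\ol{W_k}$. We reach the $k$ new critical
values by arcs which follow the ray into a small disc around $\infty$ and
then stay in that disc. Their vanishing cycles are among the nine parallel
curves. The arcs can be carried along any further deformation, so $W_k$ has a
system with classes $b,\,Rb,\,b+3a,\,a,\dots,a$. Since $T_b(Rb)=b-3a$, a Hurwitz
move on the first pair gives (\ref{eq:sys1}). Since $T_{b+3a}(a)=-(b+2a)$, one
more move and a change of orientation give (\ref{eq:sys2}).
\end{proof}

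Up to Hurwitz moves these are the classes found in \cite[\S3.2]{AKO} from an
explicit picture of the vanishing cycles. A general classification of such
fibrations is given in \cite{HT}.

\subsection{Prescribing the vanishing cycles}\label{ss:realize}

A \emph{complexified symplectic form} on $M_k$ is a closed complex $2$-form
$\kappa=B+i\omega$ such that $\omega$ is symplectic, positive on the fibers,
and K\"ahler near the critical points. The $\omega$-orthogonals to the fibers
define parallel transport. Over each arc $\gamma_i$ this produces a thimble
$D_i$, a disc on which $\omega$ vanishes, with $\partial D_i=L_i$.

Recall that homologous essential simple closed curves on a torus are isotopic.
They are Hamiltonian isotopic if some isotopy between them sweeps out signed
area zero. (Extend it to a symplectic isotopy, cancel the flux by a flow
preserving the final curve, and apply the flux theorem \cite[Chapter 10]{MS}.)

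Fix a system of arcs and a number $\tau$ with $\im\tau>0$. Let $\omega_0$ be the
restriction of a K\"ahler form on $\ol M$, scaled so that $\Sigma$ has area
$\im\tau$. By Moser's theorem we can identify $\Sigma$ with $\R^2/\Z^2$ so that
$a=(1,0)$, $b=(0,1)$ and $\omega_0|_\Sigma=\im\tau\,dx\wedge dy$. From now on
$x,y$ denote these real coordinates.

\begin{prop}\label{prop:realize}
Let $\Gamma_i\subset\Sigma$ be oriented simple closed curves in the classes of the
vanishing cycles, and let $\nu_i\in\R$. There is a complexified symplectic
form $\kappa$ with $\kappa|_\Sigma=\tau\,dx\wedge dy$ such that each $L_i$ is
Hamiltonian isotopic to $\Gamma_i$ and $\int_{D_i}B=\nu_i$.
\end{prop}

\begin{proof}
Choose disjoint rays from the $\lambda_i$ to infinity which meet the arcs only
at the $\lambda_i$. Their complement $\Omega\subset\C$ is contractible, so $W_k$
is a trivial fibration over it. Hence $W_k^{-1}(\Omega)$ carries closed
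$1$-forms $\alpha_i$ with $\int_{\Gamma_i}\alpha_i=1$. Let $\chi_i:\C\to\R$ be
smooth, equal to $0$ near the $i$-th ray, and equal to $1$ near the origin and
near the other rays. The form
$$\eta_i=d\bigl((\chi_i\circ W_k)\,\alpha_i\bigr)=W_k^*d\chi_i\wedge\alpha_i$$
extends by zero to a closed form on $M_k$. It restricts to zero on each fiber
and vanishes near the singular fibers. For any thimble $D_j$ over $\gamma_j$,
Stokes' theorem on the complement of a small disc around the critical point
gives
\begin{equation}\label{eq:dual}
\int_{D_j}\eta_i=\bigl(\chi_i(0)-\chi_i(\lambda_j)\bigr)\int_{\Gamma_j}\alpha_i
=\begin{cases}1&\text{if }i=j,\\0&\text{if }i\ne j.\end{cases}
\end{equation}

For constants $c_i\in\R$ put $\omega_t=\omega_0+t\sum c_i\eta_i$, $0\le t\le1$.
These closed forms agree with $\omega_0$ on the fibers and near the critical
points. They therefore define smooth families of thimbles $D_i^t$, with
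$\omega_t$ vanishing on $D_i^t$. Let $C_i\subset\Sigma$ be the cylinder swept out
by $\partial D_i^t$. The cycle $D_i^0+C_i-D_i^1$ bounds, and integrating
$\omega_1$ over it gives $\int_{C_i}\omega_0=-c_i$. Choose $-c_i$ to be the area
swept out by some isotopy from $\partial D_i^0$ to $\Gamma_i$. Then
$\partial D_i^1$ is Hamiltonian isotopic to $\Gamma_i$.

To obtain nondegeneracy we use Thurston's trick \cite{Th}. For an area form
$\sigma$ on $\C$, the form $\omega=\omega_1+W_k^*\sigma$ has the same parallel
transport as $\omega_1$, is K\"ahler near the critical points, and satisfies
$$\omega^2=\omega_1^2+2\,\omega_0\wedge W_k^*\sigma.$$
The first term is positive near the singular fibers. The second is nonnegative,
and positive away from the critical points. As $W_k$ is proper, the sum is
positive everywhere if $\sigma$ is chosen large enough at each point of $\C$.
Finally set $B=(\re\tau/\im\tau)\,\omega+\sum\nu_i\eta_i$ and use (\ref{eq:dual}).
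\end{proof}

\section{Categories of vanishing cycles}\label{s:lagvc}

\subsection{Definition}\label{ss:def}

We use the definition of \cite{Se1,Se3}, with the weights of \cite[\S4.1]{AKO}.
Write $\ee(w)=\exp(2\pi iw)$. The objects of $\FS(W_k)$ are the vanishing cycles
$L_0,\dots,L_{k+2}$. Each carries a grading, the nontrivial spin structure, and
a flat unitary line bundle with holonomy $\ee(-\int_{D_i}B)$. The morphisms from
$L_i$ to $L_j$ are the Floer complex $CF^*(L_i,L_j)$ in $\Sigma$ if $i<j$, the
scalars if $i=j$, and zero if $i>j$. The operations $m_n$ count holomorphic
polygons $P$ whose sides lie on the given curves in counterclockwise order, with
weights
$$\pm\,\mathrm{hol}(\partial P)\,\ee\Bigl(\int_P\kappa\Bigr).$$
In $m_2(\xi,\xi')$ the morphism $\xi$ is applied first.

If all corners of $P$ have even degree, its sign is obtained by marking a point
on each curve and counting $-1$ for each passage of $\partial P$ through a
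marked point. We absorb these signs into the line bundles. All the triangles
below then count positively, and the holonomy of $L_i$ is
\begin{equation}\label{eq:hol}
\ee\Bigl(\frac12-\int_{D_i}B\Bigr).
\end{equation}

Adding an exact form to $B$ changes no weights, by Stokes' theorem. Moving the
$L_i$ by Hamiltonian isotopies gives a quasi-isomorphic category; when
$B|_\Sigma$ is a constant multiple of $\omega|_\Sigma$, the holonomies stay fixed
during the isotopy. Finally, the derived category $\db{\FS(W_k)}$ does not depend
on the system of arcs. This is Seidel's mutation invariance \cite{Se1,Se3}. Its
version with weights is presupposed by the notation $\db{\FS(W_k)}$ in the
theorems, here as in \cite{AKO}, and we make no other use of it.

\subsection{Objects and morphisms}\label{ss:obj}

Let $\Sigma=\R^2/\Z^2$ and $\kappa|_\Sigma=\tau\,dx\wedge dy$. We need two kinds of
closed geodesics with flat bundles. Below, $\beta,c,s,t$ are real.
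\begin{itemize}
\item For $\delta\in\Z$ and $u=\beta+c\tau$, let $S_{\delta,u}$ be the image of the
line $x=\delta y+c$, with parallel transport $\ee(\beta\,\Delta y)$. Its class is
$b+\delta a$.
\item For $z=t-s\tau$, let $H_z$ be the image of the line $y=s$, with parallel
transport $\ee(t\,\Delta x)$. Its class is $a$.
\end{itemize}
We grade $S_{\delta,u}$ by the phase $\arg(\delta+i)\in(0,\pi)$ and $H_z$ by the
phase $0$. An intersection point of curves with phases $\phi,\phi'$ has degree
$\lceil(\phi'-\phi)/\pi\rceil$ as a morphism from the first to the second. So
whenever the phase decreases, the Floer complex lies in degree $0$.

If $z-z'\notin\Z+\tau\Z$, then
\begin{equation}\label{eq:orth}
HF^*(H_z,H_{z'})=0.
\end{equation}
Indeed, the two circles are either disjoint or equal. In the second case
their holonomies differ, and the Floer cohomology is the cohomology of a circle
with coefficients in a nontrivial local system of rank one.

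Three lines in $\R^2$ with decreasing phases bound exactly one triangle, and its
sides occur in counterclockwise order. Hence $m_2$ is a sum over triples of lifts
of the three geodesics, modulo $\Z^2$. The areas grow quadratically, so the sum
converges absolutely. Three concurrent lines contribute a constant triangle of
weight $1$. This agrees with the result of a small Hamiltonian perturbation,
which opens it into a small triangle and changes the weights only by a rescaling
of the generators.

For completeness we check associativity directly.

\begin{lemma}\label{l:assoc}
For four such geodesics with strictly decreasing phases,
$m_2(m_2(\xi,\xi'),\xi'')=m_2(\xi,m_2(\xi',\xi''))$.
\end{lemma}

\begin{proof}
Let $\xi,\xi',\xi''$ be intersection points. Both sides are sums over the
quadruples of lifts $(\ell_0,\ell_1,\ell_2,\ell_3)$, modulo $\Z^2$, whose
consecutive intersections lie over $\xi,\xi',\xi''$. Write $\Delta_{ijl}$ for the
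triangle bounded by $\ell_i,\ell_j,\ell_l$. A quadruple contributes the weight of
$\Delta_{012}+\Delta_{023}$ to the left side and that of $\Delta_{123}+\Delta_{013}$
to the right side. These two chains in $\R^2$ have the same boundary on each
$\ell_i$. So they have the same holonomy and the same area.
\end{proof}

\subsection{Compositions}

Let $E_\tau=\C/(\Z+\tau\Z)$. Let $\cN_{\delta,u}$ be the line bundle on $E_\tau$ whose
sections are the holomorphic functions satisfying
\begin{equation}\label{eq:auto}
f(z+1)=f(z),\qquad f(z+\tau)=\ee\bigl(u-\tfrac12\delta\tau-\delta z\bigr)f(z).
\end{equation}
It has degree $\delta$, every line bundle on $E_\tau$ is of this form, and tensor
product adds the parameters $(\delta,u)$. For a Fourier series
$f=\sum f_n\ee(nz)$, condition (\ref{eq:auto}) reads
\begin{equation}\label{eq:rec}
f_{n+\delta}=\ee\bigl(n\tau+\tfrac12\delta\tau-u\bigr)f_n.
\end{equation}
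Thus for $\delta>0$ one obtains a basis of $H^0(\cN_{\delta,u})$ by choosing, for each
residue class modulo $\delta$, a nonzero solution of (\ref{eq:rec}) supported on
that class.

The next lemma contains the only triangle count in the paper.

\begin{lemma}\label{l:eval}
For each $S=S_{\delta,u}$ and $z\in\C$ one can choose a generator $\epsilon_{S,z}$ of
the line $CF(S,H_z)$ so that the following holds. For $S_i=S_{\delta_i,u_i}$ with
$\delta_0<\delta_1$ there is an isomorphism
$\Theta:CF(S_0,S_1)\to\Hom(\cN_{\delta_0,u_0},\cN_{\delta_1,u_1})$ such that
\begin{equation}\label{eq:eval}
m_2(\xi,\epsilon_{S_1,z})=\Theta(\xi)(z)\;\epsilon_{S_0,z}
\qquad\text{for all $\xi$ and $z$.}
\end{equation}
\end{lemma}

\begin{proof}
Write $u_i=\beta_i+c_i\tau$ and $z=t-s\tau$. Put $\delta=\delta_1-\delta_0$ and
$u=u_1-u_0=\beta+c\tau$. Every triple of lifts of $S_0,S_1,H_z$ has exactly one
$\Z^2$-translate of the form
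$$x=\delta_0y+c_0,\qquad x=\delta_1y+c_1-n,\qquad y=s\qquad(n\in\Z).$$
The first two lines meet at height $y_n=(n-c)/\delta$. The image $\xi_n\in\Sigma$
of this point depends only on $n$ modulo $\delta$, and $\xi_0,\dots,\xi_{\delta-1}$
are the points of $S_0\cap S_1$.

Let $h=y_n-s$. The boundary of the triangle moves by $\Delta y=h$ along $S_0$,
by $\Delta y=-h$ along $S_1$, and by $\Delta x=\delta h$ along $H_z$. Its area is
$\frac12\delta h^2$, so its weight is
$\ee(\frac12\tau\delta h^2-\beta h+t\delta h)$. Expanding, and using
$\delta y_n=n-c$, we find that the argument of $\ee$ is
$$\bigl(\tfrac12\tau\delta y_n^2-\beta y_n\bigr)+nz+g_1-g_0,
\qquad g_i=\delta_i\bigl(\tfrac12\tau s^2-ts\bigr)+\beta_is-c_iz.$$
The number $g_i$ depends only on $S_i$ and $z$. Define $\epsilon_{S_i,z}$ to be
$\ee(-g_i)$ times the point $S_i\cap H_z$. Then (\ref{eq:eval}) holds with
$$\Theta(\xi_j)(z)=\sum_{n\equiv j\ (\mathrm{mod}\ \delta)}f_n\,\ee(nz),
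\qquad f_n=\ee\bigl(\tfrac12\tau\delta y_n^2-\beta y_n\bigr).$$
Since $y_{n+\delta}=y_n+1$, we have
$f_{n+\delta}/f_n=\ee((n-c)\tau+\frac12\delta\tau-\beta)$, which is (\ref{eq:rec}).
So the $\Theta(\xi_j)$ form a basis of $H^0(\cN_{\delta,u})$.
\end{proof}

\begin{prop}\label{prop:torus}
Let $\delta_0<\dots<\delta_m$, and let $z_1,\dots,z_r\in\C$ have distinct images
$p_1,\dots,p_r$ in $E_\tau$. The directed $A_\infty$-category with objects
$$S_{\delta_0,u_0},\dots,S_{\delta_m,u_m},H_{z_1},\dots,H_{z_r}$$
has derived category $\db{\rmod A(G)}$, where
$G=(\cN_{\delta_0,u_0},\dots,\cN_{\delta_m,u_m},\cO_{p_1},\dots,\cO_{p_r})$.
\end{prop}

\begin{proof}
Write $S_i=S_{\delta_i,u_i}$. We use $\Theta$ for morphisms among the $S_i$, and
send $\epsilon_{S_i,z_j}$ to the map $\cN_{\delta_i,u_i}\to\cO_{p_j}$ given by
evaluation at $z_j$. In view of (\ref{eq:orth}), this is a linear isomorphism from
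the cohomology of the category onto $A(G)$. By (\ref{eq:eval}) it respects the
compositions $S_i\to S_j\to H_{z_l}$.

It remains to consider $\xi\in CF(S_i,S_j)$ and $\xi'\in CF(S_j,S_l)$ with $i<j<l$.
For \emph{every} $z\in\C$, Lemmas \ref{l:assoc} and \ref{l:eval} give
\begin{align*}
\Theta(m_2(\xi,\xi'))(z)\;\epsilon_{S_i,z}
&=m_2(m_2(\xi,\xi'),\epsilon_{S_l,z})\\
&=m_2(\xi,m_2(\xi',\epsilon_{S_l,z}))
=\Theta(\xi)(z)\,\Theta(\xi')(z)\;\epsilon_{S_i,z}.
\end{align*}
So $\Theta$ is multiplicative, and the cohomology algebra is $A(G)$, in degree $0$.
In a minimal model $m_n$ has degree $2-n$, and hence vanishes for $n\ne2$.
The derived category is therefore that of perfect $A(G)$-modules. This is
$\db{\rmod A(G)}$, since a directed algebra has finite global dimension.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

Fix one of the two systems of arcs in Lemma \ref{l:classes}. We say that
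(\ref{eq:sys1}) has type $(-3,0,3)$ and that (\ref{eq:sys2}) has type $(-3,0,2,3)$.

Let $\kappa$ be a complexified symplectic form on $M_k$, and put
$\tau=\int_\Sigma\kappa$. By Moser's theorem, and after adding an exact form to $B$,
we may assume that $\Sigma=\R^2/\Z^2$, that $a,b$ is the standard basis, and that
$\kappa|_\Sigma=\tau\,dx\wedge dy$. Each $L_i$ is isotopic to a closed geodesic, and
by translating the geodesic we can make the area swept out zero. Thus $L_i$, with
the holonomy (\ref{eq:hol}), is Hamiltonian isotopic to some $S_{\delta,u}$ or $H_z$.
Let $G_i$ be the corresponding sheaf $\cN_{\delta,u}$ or $\cO_z$ on $E_\tau$. We say
that $G=(G_0,\dots,G_{k+2})$ is \emph{associated} with $\kappa$. Note that
\begin{equation}\label{eq:class}
[L_i]=(\rk G_i)\,b+(\deg G_i)\,a.
\end{equation}
Let $w_i\in E_\tau$ be the sum of the points in a divisor of $\det G_i$.

\begin{prop}\label{prop:mirror}
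$(i)$ If $G$ is associated with $\kappa$ and its points are distinct, then
$\db{\FS(W_k)}\cong\db{\rmod A(G)}$.

$(ii)$ Every elliptic collection with $k+3$ terms, of the same type as the system
of arcs, is associated with some $\kappa$.

$(iii)$ Let $G$ be associated with $\kappa$. Suppose that $\sum n_i[L_i]=0$, and close
up $\sum n_iD_i$ to a cycle $Z$ by adding a chain in $\Sigma$. Then
$\sum n_iw_i=-\int_Z\kappa$ in $E_\tau$.
\end{prop}

\begin{proof}
Part $(i)$ follows from Proposition \ref{prop:torus} and Hamiltonian invariance.

For $(ii)$, write the curve as $E_\tau$ and the sheaves as $\cN_{\delta,u}$ and $\cO_z$.
The corresponding geodesics $S_{\delta,u}$ and $H_z$ lie in the classes of the
vanishing cycles. Apply Proposition \ref{prop:realize} to these curves, choosing
the $\nu_i$ so that (\ref{eq:hol}) gives their holonomies.

For $(iii)$, attach to each thimble the trace of the Hamiltonian isotopy. This
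changes neither $\int_{D_i}\kappa$ nor the class of $D_i$ modulo $\Sigma$, so we may
take $\partial D_i$ to be the geodesic. The bundle $\cN_{1,u}$ has the section
$\theta(z-u)$, where $\theta(z)=\sum\ee(\frac12n^2\tau+nz)$ vanishes at
$\frac12(1+\tau)$. Hence $w_i=u+\frac12\delta(1+\tau)$ if $G_i=\cN_{\delta,u}$, while
$w_i=z$ if $G_i=\cO_z$.

Represent $a$ and $b$ by the coordinate circles. The difference between $L_i$ and
the right side of (\ref{eq:class}) bounds a chain $C_i$. For $S_{\delta,u}$ we take
the trapezoid between $x=0$ and $x=\delta y+c$ over $0\le y\le1$, of signed area
$c+\frac12\delta$. For $H_z$ we take the strip between $y=0$ and $y=s$, of signed
area $-s$. By (\ref{eq:hol}), $\int_{D_i}\kappa$ equals $\frac12-\beta$, respectively
$\frac12-t$, modulo $\Z$. In both cases we obtain
$$\int_{D_i-C_i}\kappa\equiv\tfrac12(\rk G_i+\deg G_i)-w_i\pmod{\Z+\tau\Z}.$$
Multiply by $n_i$ and add. The ranks and degrees cancel by (\ref{eq:class}), and
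$\sum n_i(D_i-C_i)$ differs from $Z$ by a multiple of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main1} and \ref{th:main2}]
By Corollary \ref{cor:delpezzo}, the derived category of the surface is
$\db{\rmod A(G)}$ for an elliptic collection $G$ of type $(-3,0,3)$ or $(-3,0,2,3)$.
Take the system of arcs of that type. Proposition \ref{prop:mirror}$(ii)$ provides
$\kappa$, and Proposition \ref{prop:mirror}$(i)$ gives the equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main3}]
The first assertion follows in the same way from Proposition \ref{prop:noncomm}.

For the second, use the arcs (\ref{eq:sys1}) and let $G$ be associated with $\kappa$.
For $3\le i<j$ let $Z_{ij}$ be a cycle obtained by closing up $D_i-D_j$ in $\Sigma$.
By Proposition \ref{prop:mirror}$(iii)$, the sheaves $G_i$ and $G_j$ have the same
support exactly when
$$[\kappa]\cdot([Z_{ij}]-n[\Sigma])=n'\qquad\text{for some }n,n'\in\Z.$$
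The class $[Z_{ij}]-n[\Sigma]$ is nonzero, since $\eta_i$ has integral $1$ over it by
(\ref{eq:dual}). So these equations define countably many affine hyperplanes.
Away from them $G$ is an elliptic collection, and
$\db{\FS(W_k)}\cong\db{\rmod A(G)}$. After tensoring by $G_1^{-1}$, the collection
has the form in Proposition \ref{prop:noncomm}, with $\cL_1=G_2\otimes G_1^{-1}$ and
$\cL_2=G_1\otimes G_0^{-1}$.
\end{proof}

\begin{remark}
Proposition \ref{prop:mirror}$(iii)$ is the mirror map. The curve is $E_\tau$ with
$\tau=\int_\Sigma\kappa$. For the arcs (\ref{eq:sys1}), the periods of the cycles
obtained from
$$D_0-2D_1+D_2,\qquad D_0-D_1+3D_{2+j},\qquad D_{2+i}-D_{2+j}$$
give the degree zero line bundles $\cL_1\otimes\cL_2^{-1}$, $\cL_2^{-1}(3p_j)$ and
$\cO(p_i-p_j)$. These determine $(\cL_1,\cL_2,K)$ up to a translation of $E_\tau$.
\end{remark}

\begin{remark}
The Del Pezzo condition served only to find a smooth anticanonical curve.
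The proof of Theorem \ref{th:main1} thus applies to the blowup of any $k\le9$
distinct points on a smooth plane cubic.
\end{remark}

\end{document}
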